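\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Nonfreeness of orbifolds and cosets of freely generated vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when an orbifold or an affine coset of a freely generated vertex algebra is again freely generated. Using the vacuum character near $q=1$ and the Jacobian of the generators, we prove that this never happens for a nontrivial finite group acting on a vertex superalgebra, nor for a nontrivial reductive group acting self-dually on an even vertex algebra. A similar theorem for cosets shows that every proper affine coset of a $W$-algebra of a simple Lie algebra has null fields at generic level.
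\end{abstract}

\section*{Introduction}
Let $V=\bigoplus_{\Delta\in\frac12\Z_{\geq0}}V_\Delta$ be a complex vertex superalgebra with $V_0=\C\one$, $\dim V_\Delta<\infty$ and $\wt(a_{(n)}b)=\wt a+\wt b-n-1$. All vertex algebras below are graded in this way. No conformal vector is needed, and parity need not be tied to weight. We call $V$ \emph{even} if it has no odd vectors. Groups act by automorphisms preserving weight and parity, algebraically on each $V_\Delta$. Reductive groups may be disconnected.

\begin{definition}
Homogeneous vectors $a^1,a^2,\ldots$ of positive weight strongly generate $V$ if the ordered monomials $a^{i_1}_{(-n_1)}\cdots a^{i_l}_{(-n_l)}\one$, $n_1,\ldots,n_l\geq1$, with no repeated odd factor, span $V$. A linear relation between these monomials is called a null field. The vectors freely generate $V$ if there are no null fields.
\end{definition}

Free field algebras, universal affine algebras, the algebras $W^k(\g,f)$ and their tensor products are freely generated. Can an orbifold $V^G$ or a coset of such an algebra be freely generated again? For polynomial rings the Chevalley--Shephard--Todd theorem provides many groups with free algebras of invariants. For vertex algebras, de Boer, Feh\'er and Honecker \cite{bfh} and Blumenhagen et al.\ \cite{beh} found null fields in a number of orbifolds and cosets, and this is regarded as the typical behaviour \cite{lin}. To our knowledge it has been established only for particular algebras and families. We prove it in general for finite groups, and for reductive groups in the even self-dual case.

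Two known results will be used. Put $C_2(V)=\mathrm{span}\{a_{(-2)}b\}$. Then $R_V=V/C_2(V)$ is a supercommutative algebra with product $a_{(-1)}b$, and $a_{(n)}b\in C_2(V)$ for all $n\leq-2$.

\begin{theorem}[\cite{li}]
$V$ has a canonical decreasing filtration, finite on each $V_\Delta$, such that $\gr V$ is a supercommutative differential algebra. Its degree zero part is $R_V$, and $R_V$ generates it as a differential algebra. Homogeneous vectors strongly generate $V$ if and only if their classes generate $R_V$.
\end{theorem}
The proofs in \cite{li} are unchanged for superalgebras and half-integer weights.

\begin{theorem}[\cite{kn}]
Let a reductive group $G$ act linearly on a Hermitian space whose form is invariant under a maximal compact subgroup. If $\langle Xv,v\rangle=0$ for all $X\in\Lie G$, then the orbit $Gv$ is closed.
\end{theorem}

Our results are Theorems 3, 4 and 5. A graded $G$-module is called \emph{self-dual} if each graded component is isomorphic to its dual as a module over the identity component of $G$. This holds, for instance, if $G$ preserves a nondegenerate bilinear form on each component.

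\begin{theorem}
Let $V$ be a vertex superalgebra freely generated by finitely many vectors, and let a finite group $G\neq1$ act faithfully on $V$. Then $V^G$ is not freely generated.
\end{theorem}

\begin{theorem}
Let $V$ be an even vertex algebra freely generated by finitely many vectors, and let a reductive group $G\neq1$ act faithfully on $V$. If $V$ is a self-dual $G$-module, then $V^G$ is not freely generated.
\end{theorem}

Let $H$ be a connected reductive group with Lie algebra $\h$, let $E$ be a finite-dimensional graded $H$-module, and let $\kappa$ be an invariant symmetric form on $\h$. An even vertex algebra $V$ with an action of $H$ has \emph{type} $(H,E,\kappa)$ if it is freely generated by a basis of a graded submodule $\h\oplus E$, where $\h\subset V_1$, the operator $J_{(0)}$ is the action of $J\in\h$, and $J_{(1)}J'=\kappa(J,J')\one$. Its \emph{coset} is
$$C=\{v\in V\ |\ J_{(n)}v=0\text{ for all }J\in\h,\ n\geq0\}.$$
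The level $\kappa$ is called \emph{irrational} if it is nondegenerate on the centre of $\h$ and is not a rational multiple of the Killing form on any simple ideal.

\begin{theorem}
Fix $H$, a self-dual module $E$, and invariant symmetric forms $\kappa_0,\kappa_1$ with $\kappa_0$ nondegenerate. For all $k\in\C$ outside a countable set, the coset of an algebra of type $(H,E,k\kappa_0+\kappa_1)$ is freely generated if and only if $H$ acts trivially on $E$. If $E$ is concentrated in weight $1$, this is true at every irrational level.
\end{theorem}

Theorem 3 follows from the asymptotics of characters alone. For the other two theorems let $\Delta_j$ be the weights of the generators of $V$ (without the currents $\h$ in the case of a coset), and let $\Delta'_i$ be the weights of strong generators of the subalgebra. From the Jacobian of these generators we obtain
\begin{equation}
\sum_i\left(\Delta'_i-\tfrac12\right)^2\geq\sum_j\left(\Delta_j-\tfrac12\right)^2 .
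\end{equation}
If the generators are free, the expansion of the character at $q=1$ gives the opposite strict inequality. Playing the Molien series against the Jacobian is a classical device in the theory of reflection groups, cf.\ \cite{st}.

\section*{The space of generators}
For a graded superspace $E$ with positive weights, $S(E)$ is the free supercommutative algebra on $E$, and $S_\infty(E)=S(\bigoplus_{n\geq0}\partial^nE)$, where $\wt\partial^nx=\wt x+n$. Let $\m\subset R_V$ be the ideal spanned by the elements of positive weight.

\begin{lemma}
Let $V$ be freely generated by finitely many vectors, and let $E\subset V$ be a graded subspace that maps isomorphically onto $\m/\m^2$.\\
a) A homogeneous basis of $E$ freely generates $V$, $\gr V=S_\infty(E)$ and $R_V=S(E)$.\\
b) If a reductive group $G$ acts faithfully on $V$, then $E$ can be chosen $G$-stable. In this case $G$ acts faithfully on $E$, and $V\cong S_\infty(E)$ as a graded $G$-module. If $V$ is self-dual, so is $E$.
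\end{lemma}
\begin{proof}
a) Let $E'$ be the span of the given free generators. The map $S_\infty(E')\to\gr V$ is surjective by Theorem 1. Both sides have the same dimension in each weight, so it is bijective. Hence $R_V=S(E')$ and $E\cong\m/\m^2\cong E'$. Since $E$ generates $R_V$, the same argument applies to $E$.

b) The first assertions follow from a) and complete reducibility. The module $V_\Delta$ is the sum of $E_\Delta$ and the weight $\Delta$ part of $S_\infty(E_{<\Delta})$, so self-duality of $E_\Delta$ follows by induction on $\Delta$.
\end{proof}

\section*{The Jacobian}
In this section $E$ is even of dimension $d$, the reductive group $G\subset GL(E)$ preserves the grading, and $E$ is self-dual. Let $T\subset G$ be a maximal torus, $r=\dim T$. To avoid confusion with the grading, the weights of $T$ will be called \emph{charges}. Choose a basis $x_1,\ldots,x_d$ of $E$ with weights $\Delta_1\leq\ldots\leq\Delta_d$ and charges $w_1,\ldots,w_d$. The charges span $(\Lie T)^*$. By self-duality the indices with $w_j\neq0$ split into pairs $\{j,j'\}$ such that $\Delta_{j'}=\Delta_j$ and $w_{j'}=-w_j$.

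Fix $A\in\Lie T$ on which distinct charges of $E$ take distinct values, and define the $T$-equivariant algebra homomorphism
$$\ev:S_\infty(E)\to S(E),\qquad \partial^nx\mapsto A^nx .$$
The \emph{height} of a monomial $\partial^{n_1}y_1\cdots\partial^{n_l}y_l$ is $\sum\wt y_i$. Thus $\ev$ sends elements of height $p$ to elements of weight $p$.

\begin{lemma}
There are $f_1,\ldots,f_{d-r}\in S_\infty(E)^G$, homogeneous in weight and in height, such that $\ev f_1,\ldots,\ev f_{d-r}$ are algebraically independent.
\end{lemma}
\begin{proof}
The algebra $S_\infty(E)^G$ is spanned by such homogeneous elements, so it suffices to show that its image has transcendence degree at least $d-r$.

Let $\Omega$ be the set of distinct charges. For $w\in\Omega$ choose a polynomial $p_w$ such that $\pi_w=p_w(A)$ is the projector onto the subspace of charge $w$ in $E$. The map $(y_w)_w\mapsto\sum p_w(\partial)y_w$ extends to a $G$-equivariant homomorphism $S(E^{\oplus\Omega})\to S_\infty(E)$. Its composition with $\ev$ is the restriction of functions along
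$$\iota:E^*\to(E^*)^{\oplus\Omega},\qquad e\mapsto(e\circ\pi_w)_w .$$
Therefore $\ev(S_\infty(E)^G)$ contains the algebra $\Lambda\subset S(E)^T$ of restrictions of $G$-invariant polynomials.

Take a Hermitian form on $E^*$ invariant under a maximal compact subgroup of $G$ that contains the compact form of $T$. Subspaces of different charges are orthogonal. Each component of $\iota(e)$ has a single charge, so $\langle X\iota(e),\iota(e)\rangle=0$ for every root vector $X$ and every $e$.

Suppose that $0\notin\overline{Te}$, and let $e'$ be a shortest vector in $\overline{Te}$. Then $\langle X\iota(e'),\iota(e')\rangle=0$ also for $X\in\Lie T$. By Theorem 2 the orbit $G\iota(e')$ is closed, so it is separated from $0$ by a homogeneous $G$-invariant of positive degree. This invariant has the same value at $\iota(e)$ and $\iota(e')$. Hence the elements of $\Lambda$ of positive degree have no common zero on $\mathrm{Spec}\,S(E)^T$ except the origin. By the graded Nakayama lemma $S(E)^T$ is a finite $\Lambda$-module.

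Finally, $x_1\cdots x_d$ is $T$-invariant, so every invariant Laurent monomial is a quotient of invariant monomials. Thus $S(E)^T$ has transcendence degree $d-r$.
\end{proof}

\begin{lemma}
Let $u_1,\ldots,u_m\in S(E)^T$ generate an algebra of transcendence degree at least $d-r$. Suppose that all monomials of $u_i$ have weight at most $\Delta'_i$, where $\Delta'_i\geq\frac12$. Then inequality (1) holds.
\end{lemma}
\begin{proof}
Let $B$ be the set of indices $b$ such that $w_b\notin\mathrm{span}(w_1,\ldots,w_{b-1})$. The charges $w_b$, $b\in B$, form a basis of $(\Lie T)^*$. In particular $|B|=r$, and $b'\notin B$ for $b\in B$.

The Jacobian matrix $(\partial u_i/\partial x_j)$ has rank at least $d-r$ over the field of fractions of $S(E)$. The $T$-invariance of $u_i$ means that $\sum_jw_jx_j\,\partial u_i/\partial x_j=0$. This expresses the columns with indices in $B$ through the remaining $d-r$ columns, which are therefore independent. Taking a nonzero term of a nonzero minor, we find distinct indices $i(j)$, $j\notin B$, such that $u_{i(j)}$ depends on $x_j$. Hence $\Delta'_{i(j)}\geq\Delta_j$.

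Now let $j=b'$ with $b\in B$, and take a monomial of $u_{i(j)}$ divisible by $x_{b'}$. Its total charge is zero, while $w_{b'}=-w_b$ is not in the span of the charges $w_l$ with $\Delta_l<\Delta_b$. So the monomial contains another variable of weight at least $\Delta_b$. Thus $\Delta'_{i(b')}\geq2\Delta_b$, and
$$\left(\Delta'_{i(b')}-\tfrac12\right)^2\geq\left(\Delta_b-\tfrac12\right)^2+\left(\Delta_{b'}-\tfrac12\right)^2 .$$
Summing over $j\notin B$ gives (1).
\end{proof}

\section*{Leading terms}
To apply Lemma 3 we map the orbifold and the coset to $S(E)^T$. The \emph{leading term} of a polynomial in $S(E)$ is its component of highest weight. Polynomials with algebraically independent leading terms are algebraically independent.

Both cases fit in the following setting. Let $U$ be an even vertex algebra with a graded subspace $\fa\oplus E$, $\fa\subset U_1$, such that $R_U=S(\fa)\otimes S(E)$ and
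$$J_{(0)}\fa\subset\fa,\qquad J_{(0)}E\subset E,\qquad J_{(n)}E=0\qquad(J\in\fa,\ n>0).$$
Then $[J_{(m)},x_{(n)}]=(J_{(0)}x)_{(m+n)}$ for $x\in E$. For $\mu\in\fa^*$ let $\varphi_\mu:U\to S(E)$ be the projection to $R_U$ followed by evaluation of $S(\fa)$ at $\mu$. We have
\begin{equation}
\varphi_\mu(a_{(-1)}v)=\varphi_\mu(a)\varphi_\mu(v),\qquad\varphi_\mu(a_{(n)}v)=0\quad(n\leq-2).
\end{equation}
So the image of a subalgebra is generated by the images of its strong generators. A vector of weight $\Delta$ is sent to a polynomial whose monomials have weight at most $\Delta$.

A \emph{word} is an expression $a^1_{(n_1)}\cdots a^l_{(n_l)}\one$ with arbitrary $n_i\in\Z$ and homogeneous letters $a^i\in\fa\cup E$. Its \emph{height} is the sum of the weights of its letters from $E$. Let $F_p$ and $F_{<p}$ be the spans of the words of height $\leq p$ and $<p$. This is a variant of the increasing filtration of Li, see \cite{li}.

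\begin{lemma}
a) Interchanging two adjacent modes of letters from $E$ changes a word of height $p$ by an element of $F_{<p}$. If all letters of such a word are in $E$ and some $n_i\geq0$, then the word lies in $F_{<p}$.\\
b) The monomials of any polynomial in $\varphi_\mu(F_p)$ have weight at most $p$.
\end{lemma}
\begin{proof}
a) We have $[x_{(m)},y_{(n)}]=\sum_{l\geq0}\binom ml(x_{(l)}y)_{(m+n-l)}$. By Theorem 1 the vector $x_{(l)}y$ is a combination of words with negative modes. Their height is at most their weight, which is less than $\wt x+\wt y$. By the iterate formula, a mode of such a word acts on any given vector as a finite combination of products of modes of the same letters. This proves the first statement. For the second, move the nonnegative mode to the right, where it kills $\one$.

b) Use induction on $p$. Move the nonnegative modes of $\fa$ to the right and the negative ones to the left. This does not change the height. By a), modulo $F_{<p}$ only words in which all modes are negative remain, and (2) applies to them.
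\end{proof}

\subsection*{Leading terms, orbifolds}
Let $V$ and $G$ be as in Theorem 4, and let $E$ be as in Lemma 1.b). The natural map $V^G\to R_V$ is not sufficient, since its image is only $S(E)^G$. We first twist $V$ by the derivation $A$. This amounts to coupling $V$ to a constant connection, and we claim no novelty for the construction. Let $\xi$ be a variable of weight $1$, and put
$$U=V[\xi],\qquad Y_U(a,z)=Y(e^{-z\xi A}a,z),$$
extended $\C[\xi]$-bilinearly.

\begin{lemma}
$U$ is a vertex algebra on which $T$ acts, $V^G$ is a subalgebra of $U$, and $R_U=\C[\xi]\otimes S(E)$.
\end{lemma}
\begin{proof}
For $a\in V$ the field $Y_U(a,z)$ is a finite combination of fields of $V$ with coefficients in $\C[[\xi z]]$, so locality holds. Put $\partial_U=\partial-\xi A$. Since $A\one=0$, $[A,\partial]=0$ and $[A,Y(a,z)]=Y(Aa,z)$, we get
$$Y_U(\one,z)=\mathrm{id},\qquad Y_U(a,z)\one=e^{z\partial_U}a,\qquad[\partial_U,Y_U(a,z)]=\frac{d}{dz}Y_U(a,z).$$
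So $U$ is a vertex algebra, and it is graded because $\wt\xi=1$. The torus $T$ commutes with $A$, and $A$ kills $V^G$. This gives the action of $T$ and the inclusion of $V^G$.

We have $U/\xi U=V$, so $R_U/\xi R_U=S(E)$, and $R_U$ is generated by $\xi$ and $E$. Since $\partial_U(\xi\one)=0$, Theorem 1 gives a surjection $\C[\xi]\otimes S_\infty(E)\to\gr U$. The dimensions agree in each weight, so it is bijective. Hence $R_U=\C[\xi]\otimes S(E)$.
\end{proof}

\begin{lemma}
The weights of any finite set of strong generators of $V^G$ satisfy (1).
\end{lemma}
\begin{proof}
Take $\fa=\C\xi$ and $\mu(\xi)=1$. The map $\varphi_\mu$ is $T$-equivariant, so $\varphi_\mu(V^G)\subset S(E)^T$. Define a $G$-equivariant linear map $\sigma:S_\infty(E)\to V$ by sending $\partial^{n_1}y_1\cdots\partial^{n_l}y_l$ to the average of $(\partial^{n_1}y_1)_{(-1)}\cdots(\partial^{n_l}y_l)_{(-1)}\one$ over all orderings of the factors.

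Denote the modes of $U$ by $a_{[n]}$. Since $Y(a,z)=Y_U(e^{z\xi A}a,z)$,
$$(\partial^ny)_{(-1)}=n!\,y_{(-n-1)}=\sum_{m\geq0}\frac{n!}{m!}\,\xi^m(A^my)_{[m-n-1]} .$$
So if $f$ has height $p$, then $\sigma f$ is a $\C[\xi]$-combination of words of $U$ of height $p$ with all letters in $E$. The words containing a nonnegative mode lie in $F_{<p}$ by Lemma 4.a). By (2), all the other words are killed by $\varphi_\mu$ unless $m=n$ in every factor. Together with Lemma 4.b) this gives
$$\varphi_\mu(\sigma f)=\ev f+(\text{terms of weight}<p).$$
For the invariants of Lemma 2 the polynomials $\varphi_\mu(\sigma f_i)$ are therefore algebraically independent. Now apply Lemma 3 to the images of the strong generators.
\end{proof}

\subsection*{Leading terms, cosets}
Let $V$ have type $(H,E,\kappa)$, where $E$ is self-dual and $\kappa$ is irrational. Let $\widehat\h$ be the affine Lie algebra of the modes $J_{(n)}$, and let $\h_{<0}$, $\h_{\geq0}$ be the spans of the modes with $n<0$ and $n\geq0$. A vector is \emph{primary} if it is killed by all $J_{(n)}$ with $n>0$. The space of primary vectors of a module $M$ is denoted by $M^0$. The next lemma is standard.

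\begin{lemma}
Let $M$ be a $\frac12\Z_{\geq0}$-graded $\widehat\h$-module of level $\kappa$ whose components are finite-dimensional $H$-modules. Then $M$ is induced from $M^0$. In particular, $M=M^0\oplus\h_{<0}M$, and a surjection $M\to M'$ of such modules induces a surjection $(M^0)^H\to(M'^0)^H$.
\end{lemma}
\begin{proof}
The centre and the simple ideals of $\h$ can be treated one after another. For the centre see \cite[Theorem 1.7.3]{flm}. Let $\h$ be simple, of level $\ell\notin\mathbb Q$. The difference of the grading operator and the Sugawara operator $L_0$ commutes with $\widehat\h$, so we may assume that it has a single generalized eigenvalue.

On the primary vectors of any graded subquotient, the eigenvalues of $L_0$ are rational multiples of $(\ell+h^\vee)^{-1}$. Since $\ell\notin\mathbb Q$, all these vectors have the same weight. Hence $M^0$ is the lowest component of $M$ and generates $M$. The same argument applies to the module induced from $M^0$. So the kernel of its map onto $M$ has no nonzero primary vectors, and is zero.
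\end{proof}

\begin{lemma}
The submodule $E$ can be chosen inside $V^0$, and $C\cong S_\infty(E)^H$ as a graded space.
\end{lemma}
\begin{proof}
The image of $\h_{<0}V$ in $R_V$ lies in $\h+\m^2$. By Lemma 7 the part of $V^0$ of positive weight maps onto $\m/(\h+\m^2)\cong E$. Take an $H$-equivariant graded section and apply Lemma 1.a).

By Lemmas 1 and 7, $S_\infty(\h)\otimes S_\infty(E)\cong V\cong S_\infty(\h)\otimes V^0$ as graded $H$-modules. Comparing characters gives $V^0\cong S_\infty(E)$, and $C=(V^0)^H$.
\end{proof}

From now on $E\subset V^0$, and $G$ is the image of $H$ in $GL(E)$. Choose a maximal torus of $H$ mapping onto $T$, and lift $A$ to its Lie algebra. Let $\kappa=k\kappa_0+\kappa_1$ and $\mu=-\kappa_0(A,\cdot)$.

Write $x_{(-n-1)}=\partial^nx/n!\in S_\infty(E)$. Let $\h_{\geq0}$ act on $S_\infty(E)$ by derivations, with
$$J_{(m)}x_{(-n-1)}=\begin{cases}(Jx)_{(m-n-1)},&m\leq n;\\0,&m>n.\end{cases}$$
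Let $N_k$ be the induced $\widehat\h$-module of level $\kappa$. It does not depend on $V$, and it is a direct sum of submodules according to the height. Define $\psi_k:N_k\to S(E)$ on products of negative modes by replacing $J_{(-1)}$ with $k\mu(J)$, $x_{(-1)}$ with $x$, and all lower modes with $0$. This is well defined because $[\h_{<0},\h_{<0}]$ contains only modes $n\leq-2$.

Let $f\in S_\infty(E)^H$ be homogeneous in weight and height. By Lemma 7 there is a unique primary vector $c_k(f)\equiv f\pmod{\h_{<0}N_k}$. It is $H$-invariant and has the same weight and height as $f$. The following computation uses the large level limit of a coset, as in \cite[Section 2]{bfh} and \cite{cl1}.

\begin{lemma}
Apart from finitely many $k$, the polynomial $\psi_k(c_k(f))$ is given by a rational function of $k$ whose value at $k=\infty$ is $\ev f$.
\end{lemma}
\begin{proof}
Put $\varepsilon=1/k$ and $\bar J=\varepsilon J$. Ordered monomials in the negative modes $\bar J_{(-n)}$ identify all $N_k$ with the algebra $N=S_\infty(\h)\otimes S_\infty(E)$. Then $\psi_k$ becomes an algebra homomorphism $\psi$ independent of $k$, with $\psi(\bar J_{(-1)})=\mu(J)$. By the commutation relations, the operators $X_{(m)}$, $X\in\h$, $m\geq0$, depend polynomially on $\varepsilon$. At $\varepsilon=0$ they are derivations of $N$, acting on $S_\infty(E)$ as above and on the other variables by
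$$X_{(m)}\bar J_{(-n)}=\begin{cases}\overline{[X,J]}_{(m-n)},&m<n;\\ m\,\kappa_0(X,J),&m=n;\\0,&m>n.\end{cases}$$

The vector $c_k(f)$ solves a finite linear system in a fixed weight component of $N$:
\begin{equation}
v|_{\bar J=0}=f,\qquad X_{(m)}v=0\quad(X\in\h,\ m>0).
\end{equation}
At $\varepsilon=0$ the homogeneous system has only the zero solution. Indeed, the part of a nonzero solution of lowest degree in the variables $\bar J_{(-n)}$ would have positive degree. Since $\kappa_0$ is nondegenerate, it would also be killed by all partial derivatives in these variables, which is impossible.

Hence the matrix of (3) has a left inverse that is rational in $\varepsilon$ and regular at $0$. So $c_k(f)$ is given by a rational function with a finite value $c_\infty$ at $\varepsilon=0$. This function satisfies (3) for infinitely many $\varepsilon$, hence identically.

At $\varepsilon=0$ the derivation $A_{(1)}$ lowers the weight, so $\exp A_{(1)}$ is an automorphism of $N$. It fixes $c_\infty$. The homomorphism $\psi\circ\exp A_{(1)}$ sends $x_{(-n-1)}$ to $A^nx/n!$, and it sends $\bar J_{(-n-1)}$ to
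$$\frac{\mu((\mathrm{ad}A)^nJ)}{n!}+\frac{\kappa_0(A,(\mathrm{ad}A)^nJ)}{(n+1)!}.$$
This number is zero: for $n=0$ by the choice of $\mu$, and for $n>0$ because $\kappa_0(A,[A,\cdot\,])=0$. Therefore $\psi(c_\infty)=\ev(c_\infty|_{\bar J=0})=\ev f$.
\end{proof}

\begin{lemma}
For all $k$ outside a countable set depending only on $H,E,\kappa_0,\kappa_1$, the weights of any finite set of strong generators of $C$ satisfy (1).
\end{lemma}
\begin{proof}
Exclude the countably many $k$ for which $\kappa$ is not irrational. Let $f_i$ be as in Lemma 2. By Lemma 9 some maximal minor of the Jacobian matrix of the polynomials $\psi_k(c_k(f_i))$ is a rational function of $k$ that is nonzero at infinity. So after excluding finitely many more $k$ these polynomials are algebraically independent.

Take $U=V$, $\fa=\h$ and $\varphi=\varphi_{k\mu}$. The maximal torus fixes $\mu$, so $\varphi(C)\subset S(E)^T$. The spaces $F_p$ are graded $\widehat\h$-submodules. By Lemma 4.a), sending a monomial of height $p$ in $S_\infty(E)$ to the corresponding word defines a map of $\h_{\geq0}$-modules to $F_p/F_{<p}$. It extends to a map of $\widehat\h$-modules from the height $p$ part of $N_k$.

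Let $p$ be the height of $f_i$. By Lemma 7 the image of $c_k(f_i)$ in $F_p/F_{<p}$ lifts to a vector $v_i\in F_p\cap C$. By (2) and Lemma 4.b),
$$\varphi(v_i)=\psi_k(c_k(f_i))+(\text{terms of weight}<p).$$
So $\varphi(C)$ has transcendence degree at least $d-r$, and Lemma 3 applies.
\end{proof}

\section*{Estimation of characters, $\dim G=0$}
For a graded superspace $M$ put $Z_M(t)=\sum\dim M_\Delta\,q^\Delta$, where $q=e^{-t}$, $t>0$. We write $f\approx g$ if $f/g=1+O(e^{-\delta/t})$ as $t\to0$, for some $\delta>0$. The character of a freely generated algebra is a product over the generators. A generator of weight $\Delta$ contributes $\prod_{n\geq0}(1-q^{\Delta+n})^{-1}$ if it is even and $\prod_{n\geq0}(1+q^{\Delta+n})$ if it is odd.

\begin{lemma}
a) Up to $\approx$, the contributions of generators of weights $1$ and $\frac12$ are
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|}
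\hline
 & $\Delta=1$ & $\Delta=\frac12$\\
\hline
even & $(t/2\pi)^{1/2}\exp\left(\frac{\pi^2}{6t}-\frac t{24}\right)$ & $2^{-1/2}\exp\left(\frac{\pi^2}{6t}+\frac t{48}\right)$\\
odd & $2^{-1/2}\exp\left(\frac{\pi^2}{12t}+\frac t{24}\right)$ & $\exp\left(\frac{\pi^2}{12t}-\frac t{48}\right)$\\
\hline
\end{tabular}
\end{center}
Replacing $\Delta$ with $\Delta+1$ multiplies the contribution by $1-q^\Delta$ in the even case and by $(1+q^\Delta)^{-1}$ in the odd case.\\
b) If $V$ is freely generated by finitely many vectors, then a freely generated graded subalgebra $W\subset V$ has finitely many generators.
\end{lemma}
\begin{proof}
a) The transformation law of the Dedekind $\eta$-function gives
$$\Pi(t):=\prod_{n\geq1}(1-q^n)\approx(2\pi/t)^{1/2}\exp\left(-\frac{\pi^2}{6t}+\frac t{24}\right).$$
The four contributions, row by row, are $1/\Pi(t)$, $\Pi(t)/\Pi(t/2)$, $\Pi(2t)/\Pi(t)$ and $\Pi(t)^2/(\Pi(2t)\Pi(t/2))$. The last assertion is clear.

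b) If $W$ has at least $n$ free generators, then $\liminf_{t\to0}t\log Z_W\geq n\pi^2/12$. But $Z_W\leq Z_V$, and $t\log Z_V$ has a finite limit.
\end{proof}

Let $G\subset GL(E)$ be any reductive group preserving weight and parity, and let $K$ be a maximal compact subgroup with Haar measure of mass $1$. Let $\tau_t(g)$ be the graded trace of $g$ on $S_\infty(E)$ divided by $Z_{S_\infty(E)}(t)$. By Molien's formula
\begin{equation}
\frac{Z_{S_\infty(E)^G}(t)}{Z_{S_\infty(E)}(t)}=\int_K\tau_t(g)\,dg .
\end{equation}

\begin{lemma}
Outside any neighbourhood of the identity in $K$ we have $\tau_t(g)=O(e^{-\delta/t})$ uniformly, for some $\delta>0$.
\end{lemma}
\begin{proof}
Let $z_j$ be the eigenvalues of $g$ on $E$. Then $|\tau_t(g)|$ is the product of the factors $(1-u)/|1-z_ju|$ for even generators and $|1+z_ju|/(1+u)$ for odd ones, where $u=q^{\Delta_j+n}$, $n\geq0$. All factors are at most $1$. For some $j$ the eigenvalue $z_j$ is bounded away from $1$. For this $j$ the factors with $\frac14\leq u\leq\frac12$ are bounded by a constant less than $1$, and their number is $t^{-1}\log2+O(1)$.
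\end{proof}

\subsection*{The proof of theorem 3}
\begin{proof}
By Lemma 1, formula (4) and Lemma 12 we have $Z_{V^G}/Z_V\approx1/|G|$.

Suppose that $V^G$ is freely generated. It has finitely many generators by Lemma 11.b). Divide generators into four classes: even of integer weight, even of non-integer weight, odd of integer weight, odd of non-integer weight. Let $n_1,\ldots,n_4$ be the numbers of generators of $V^G$ in these classes minus the corresponding numbers for $V$. By Lemma 11.a),
$$\frac{Z_{V^G}}{Z_V}\approx e^{a\pi^2/12t}\,\Phi(t),\qquad\Phi(t)=2^{-(n_2+n_3)/2}\,(t/2\pi)^{n_1/2}\,e^{bt/48}\,\rho(t),$$
where $\rho$ is a finite product of factors $(1\pm e^{-\Delta t})^{\pm1}$ with $\Delta>0$, and
$$a=2n_1+2n_2+n_3+n_4,\qquad b=-2n_1+n_2+2n_3-n_4 .$$

Letting $t\to0$, we get $a=0$ and $\Phi\approx1/|G|$. The function $\Phi$ is $t^{n_1/2}$ times a function meromorphic at $0$, and it has a finite nonzero limit. So it is holomorphic at $0$, and its Taylor series is constant. By analytic continuation $\Phi(t)=1/|G|$ for all $t>0$.

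Now let $t\to\infty$. Since $\rho\to1$, we get $b=0$, $n_1=0$ and $2^{(n_2+n_3)/2}=|G|$. But $3(n_2+n_3)=a+b=0$. Hence $|G|=1$, a contradiction.
\end{proof}

\section*{Estimation of characters, $\dim G>0$}
In the next two lemmas $E$ is even and self-dual, $\dim E=d$, and $G\subset GL(E)$ has positive dimension.

\begin{lemma}
The integral (4) equals $c\,t^{\dim G}\left(1+\gamma t+O(t^2)\right)$ with $c>0$ and $\gamma>0$.
\end{lemma}
\begin{proof}
Write the elements of a maximal torus of $K$ as $\exp(ix)$, $x\in\mathbb R^r$. The charges $w_j$ and the roots $\alpha$ are real linear forms in $x$, and $\|x\|=\max|w_j(x)|$ is a norm. Each pair $\{j,j'\}$ contributes to $\tau_t(\exp ix)$ the factor $\beta_{\Delta_j}(w_j(x))$, where
$$\beta_\Delta(\theta)=\prod_{n\geq0}\frac{(1-q^{\Delta+n})^2}{|1-e^{i\theta}q^{\Delta+n}|^2},\qquad
\beta_{\Delta+1}(\theta)=\beta_\Delta(\theta)\left(1+\frac{\sin^2(\theta/2)}{\sinh^2(\Delta t/2)}\right).$$
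Generators of charge zero contribute $1$.

By the Jacobi triple product and Poisson summation, up to factors depending only on $t$ the functions $\sin(\theta/2)/\beta_1(\theta)$ and $1/\beta_{1/2}(\theta)$ are equal to
$$e^{-\theta^2/2t}\sum_{l\geq0}(-1)^le^{-(2l+1)^2\pi^2/2t}\sinh\frac{(2l+1)\pi\theta}{t}$$
and
$$e^{-\theta^2/2t}\sum_{l\geq0}e^{-(2l+1)^2\pi^2/2t}\cosh\frac{(2l+1)\pi\theta}{t}$$
respectively. For $|\theta|\leq\pi$ the ratio of the $l$-th term to the term $l=0$ is at most $(2l+1)e^{-2l^2\pi^2/t}$ in absolute value. Put $s(\theta)=\frac{\sin(\theta/2)}{\theta/2}$. Since $\beta_\Delta(0)=1$, we get, uniformly for $|tw|\leq\pi$,
$$\beta_1(tw)\approx e^{tw^2/2}\,s(tw)\,\frac{\pi w}{\sinh\pi w},\qquad\beta_{1/2}(tw)\approx\frac{e^{tw^2/2}}{\cosh\pi w}.$$

Fix a small $\eta>0$. By Lemma 12 we may integrate only over the conjugates of the elements $\exp(ix)$ with $\|x\|<\eta$, at the cost of an error $O(e^{-\delta/t})$. Apply the Weyl integration formula and substitute $x=ty$. The integrand is nonnegative, so the remaining integral is
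$$\approx c_0\,t^{\dim G}\int_{\|y\|<\eta/t}e^{tQ(y)}P(y,t)\,\nu(y)\,dy,\qquad c_0>0.$$
Here, with $j$ running over one index from each pair and $w_j=w_j(y)$,
$$Q=\frac12\sum_jw_j^2,\qquad\nu=\prod_{\Delta_j\in\Z}\frac{\pi w_j}{\sinh\pi w_j}\prod_{\Delta_j\notin\Z}\frac1{\cosh\pi w_j},$$
$$P=\prod_{\alpha>0}\alpha(y)^2s(t\alpha(y))^2\prod_{\Delta_j\in\Z}s(tw_j)\prod_j\prod_{\substack{0<n<\Delta_j\\ n\in\Delta_j+\Z}}\left(1+\frac{\sin^2(tw_j/2)}{\sinh^2(nt/2)}\right).$$

The function $P$ is smooth and even in $t$. For $|t|\leq1$ both $P$ and $\partial_t^2P$ are bounded by a polynomial in $\|y\|$. We have $\nu(y)=O(e^{-2\|y\|})$, and for small $\eta$ we have $tQ(y)\leq\|y\|$ on the domain of integration. Using $|e^{tQ}-1-tQ|\leq t^2Q^2e^{tQ}$, we see that the integrand differs from $(1+tQ(y))P(y,0)\nu(y)$ by at most $t^2$ times a fixed integrable function. Extending the domain to $\mathbb R^r$ then adds an exponentially small error. So the integral is $m_0+m_1t+O(t^2)$, where
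$$m_0=\int_{\mathbb R^r}P(y,0)\,\nu(y)\,dy,\qquad m_1=\int_{\mathbb R^r}Q(y)P(y,0)\,\nu(y)\,dy .$$
Since $r\geq1$, both integrands are positive almost everywhere. Take $c=c_0m_0$ and $\gamma=m_1/m_0$.
\end{proof}

\begin{lemma}
Suppose that $S_\infty(E)^G$ has the character of an even algebra freely generated in weights $\Delta'_1,\ldots,\Delta'_m$. Then $m=d$ and
$$\sum_i\left(\Delta'_i-\tfrac12\right)^2=\sum_j\left(\Delta_j-\tfrac12\right)^2-4\gamma .$$
In particular, inequality (1) fails.
\end{lemma}
\begin{proof}
We have $\log(1-q^\Delta)=\log(\Delta t)-\Delta t/2+O(t^2)$. By Lemma 11.a) and induction, the logarithm of the contribution of an even generator of weight $\Delta$ is
$$\frac{\pi^2}{6t}+\left(\Delta-\tfrac12\right)\log t+\mathrm{const}-\frac t4\left(\left(\Delta-\tfrac12\right)^2-\tfrac1{12}\right)+O(t^2).$$
Substitute this into the logarithm of (4) and use Lemma 13. The coefficients of $1/t$ give $m=d$, and then the coefficients of $t$ give the formula.
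\end{proof}

\subsection*{The proof of theorem 4}
\begin{proof}
If $G$ is finite, apply Theorem 3. Let $\dim G>0$, and suppose that $V^G$ is freely generated. By Lemma 11.b) it has finitely many generators. Their weights satisfy (1) by Lemma 6. But $V^G\cong S_\infty(E)^G$ as a graded space by Lemma 1, so (1) fails by Lemma 14.
\end{proof}

\subsection*{The proof of theorem 5}
\begin{proof}
Let $\kappa$ be irrational, and choose $E\subset V^0$ by Lemma 8. If $H$ acts trivially on $E$, then $E\subset C$. The ordered monomials in a basis of $E$ are linearly independent and lie in $C$. Since $C\cong S_\infty(E)$ as a graded space, they form a basis of $C$.

Let $H$ act nontrivially. It is connected, so its image $G\subset GL(E)$ has positive dimension. Suppose that $C$ is freely generated. By Lemmas 8, 11.b) and 14 it has exactly $d$ generators, and (1) fails. For $k$ outside a countable set this contradicts Lemma 10.

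If $E$ is concentrated in weight $1$, then all weights in $V$ are integers. So $\Delta'_i\geq1=\Delta_j$ for all $i,j$. Both sides of (1) have $d$ terms, so (1) holds without any further condition on the level.
\end{proof}

\section*{Conclusion}
It remains to relate the theorems to the standard examples and to earlier work.

Let $V=W^k(\g,f)$ with the Dynkin grading, where $\g$ is a simple Lie algebra. Let $H$ be a connected reductive subgroup of the centralizer of an $\mathfrak{sl}_2$-triple containing $f$. By \cite{kw} the algebra $V$ has type $(H,\g^f/\h,k\kappa_0+\kappa_1)$, where $\kappa_0$ is the restriction of the invariant form of $\g$. The graded components of $\g^f$ are the multiplicity spaces of the irreducible $\mathfrak{sl}_2$-modules in $\g$, so they are self-dual. By Theorem 4, no reductive subgroup of $H$ acting nontrivially on $V$ has a freely generated orbifold, at any level. If $H$ acts trivially on $\g^f/\h$, then it acts trivially on $\g/\h$, and $\h$ is an ideal. So for $0\neq\h\neq\g$ the coset has null fields for all $k$ outside a countable set. Creutzig and Linshaw \cite{cl2} proved that these orbifolds and cosets are strongly finitely generated at generic level. Our theorems show that the generators can never be chosen without relations.

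Let $V$ be the $\beta\gamma$-system and $G=SL_2$. In \cite{bfh} the orbifold is shown to be generated in weights $2,4,6$, with a first null field in weight $11$, in accordance with Theorem 4. The same paper argues that classical cosets are nonfreely generated in general. Linshaw \cite{lin} observed that orbifolds of affine algebras are generally not freely generated. The comparison with the character of a freely generated algebra goes back to this literature.

Let $V$ be the affine algebra of $\mathfrak{sl}_2$ and let $\h$ be the Cartan subalgebra. In \cite{beh} the coset is identified with an algebra generated in weights $2,3,4,5$ with two null fields in weight $8$. By the character formula given there, the ratio (4) equals
$$1+2\sum_{n\geq1}(-1)^nq^{n(n+1)/2}=\frac t4\left(1+\frac t4+O(t^2)\right).$$
Lemma 13 gives the same value of $\gamma$, since here $m_0=\int_{\mathbb R}\frac{\pi y\,dy}{\sinh\pi y}=\frac\pi2$ and $m_1=\int_{\mathbb R}\frac{\pi y^3\,dy}{2\sinh\pi y}=\frac\pi8$.

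Let $G$ be finite. For simple even $V$ with integer weights, Riesen \cite{rie} proved that the associated variety of $V^G$ is the quotient of that of $V$ by $G$. Together with the Chevalley--Shephard--Todd theorem, this shows that $V^G$ can be freely generated only if $G$ acts on $E$ as a reflection group. Theorem 3 excludes the reflection groups as well, and it covers superalgebras and algebras that are not simple.

Neither evenness nor self-duality can be dropped from Theorem 4. By the boson--fermion correspondence, the $\C^*$-invariants of the $bc$-system form the Heisenberg algebra, which is freely generated. If $\C^*$ acts on the commutative vertex algebra $S_\infty(\C x\oplus\C y)$ by scaling $x$, the invariants are $S_\infty(\C y)$. We do not classify the freely generated orbifolds of superalgebras by groups of positive dimension, and Theorem 5 makes no claim at the excluded levels.

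\end{document}
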